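\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\D}{\mathrm D}
\newcommand{\AC}{\mathrm{AC}}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cU}{\mathcal U}
\newcommand{\fre}{\mathfrak e}
\newcommand{\sft}{\mathsf t}
\newcommand{\sfu}{\mathsf u}
\newcommand{\sfe}{\mathsf e}
\newcommand{\sfl}{\mathsf l}
\newcommand{\sfr}{\mathsf r}
\newcommand{\sfF}{\mathsf F}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
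\newcommand{\dF}{d_{\mathrm F}}

\begin{document}

\title[Reverse approximation of BV solutions]
{Reverse approximation of Balanced Viscosity solutions\\
and optimal control of nonconvex rate-independent systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A vanishing-viscosity limit of a nonconvex rate-independent system is a
Balanced Viscosity (BV) solution, but a BV solution need not be such a
limit. We prove that it becomes one after a vanishing change of the load:
every BV solution, whatever its jumps, is the limit of viscous solutions
whose loads converge strongly in $H^1$.

As a consequence, optimal control problems for the viscous system converge
to the optimal control problem for BV solutions. This was known when some
optimal state has no jumps. We remove that assumption, in finite and in
infinite dimensions.

The proof runs the parameterized solution on a clock adapted to its viscous
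transitions and uses a relative energy estimate in arclength. We also show
that, under a G\r{a}rding inequality, every BV solution has finite length
in the energy space.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We compare the viscous evolution
\begin{equation}\label{visc}
 \partial\Psi(\dot u(t))+\eps\dot u(t)+\D\cI(u(t))\ni\ell(t)
 \quad\text{for a.a. }t\in(0,T),\qquad u(0)=u_0,
\end{equation}
with the rate-independent system obtained for $\eps=0$. The energy $\cI$ is
smooth and nonconvex on a Hilbert space $Z$, which is compactly embedded in
a Hilbert space $(V,\|\cdot\|)$. The dissipation potential $\Psi$ is convex
and positively $1$-homogeneous, and $\ell\in H^1(0,T;V)$ is an external
load. Besides finite-dimensional systems, the model case is
\begin{equation}\label{pde}
 \operatorname{Sign}(\partial_tu)+\eps\,\partial_tu-\Delta u+W'(u)\ni\ell
 \quad\text{in }\Omega\times(0,T),
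\end{equation}
where $W$ is a double-well potential.

\subsubsection*{\bfseries Balanced Viscosity solutions}
As $\eps\downarrow0$ the solutions of \eqref{visc} develop jumps. Their
limits were described by Mielke, Rossi and Savar\'e \cite{MRS16}, building
on \cite{EM06,MRS09,MRS12,MZ14}. The key observation is that the power
dissipated in \eqref{visc} equals the \emph{contact potential}
\begin{equation}\label{contact0}
 \Psi(\dot u)+\fre\big(\ell-\D\cI(u)\big)\,\|\dot u\|,\qquad
 \fre(\xi):=\operatorname{dist}\big(\xi,\partial\Psi(0)\big).
\end{equation}
This expression does not contain $\eps$ and is $1$-homogeneous in $\dot u$.
The energy-dissipation balance is therefore invariant under changes of
time, and it passes to the limit once the graph of $u$ is parameterized by
arclength. The limit is a curve $s\mapsto(\sft(s),\sfu(s))$, called a
parameterized \emph{Balanced Viscosity} (BV) solution. If it is
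differentiable, it satisfies
\begin{equation}\label{incl}
 \partial\Psi(\sfu')+\lambda\sfu'+\D\cI(\sfu)\ni\ell(\sft),\qquad
 \lambda\ge0,\qquad \lambda\,\sft'=0 .
\end{equation}
Jumps correspond to intervals on which $\sft$ is constant. They may contain
both viscous arcs ($\lambda>0$) and sliding arcs ($\lambda=0$). The same
approach has since been used for damage \cite{KRZ}, multi-rate systems
\cite{MR21}, vanishing inertia \cite{RSS}, and gradient flows without
friction \cite{ARS}.

\subsubsection*{\bfseries The reverse approximation problem}
Problem \eqref{visc} has one solution, whereas there may be many BV
solutions. It is well known that some of them are not limits of the
solutions of \eqref{visc}; Example \ref{ex:jump} recalls why. On the other
hand, the limits are still BV solutions if the load varies with $\eps$. This
raises the converse question, which \cite{MRS16} does not address:
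\begin{center}
\emph{is every BV solution for the load $\ell$ a limit of viscous solutions
with loads $\ell_\eps\to\ell$?}
\end{center}
Reverse approximation results of this kind are due to Mielke and Rindler
\cite{MiRi09} for energetic solutions, and to Fleissner and Savar\'e
\cite{FS20} for gradient flows.

For BV solutions the question is the main obstacle in optimal control, where
$\ell$ is the control and the cost contains $\|\ell\|_{H^1}^2$. Knees and
Thomas \cite{KT} proved that optimal controls exist. To compute them one
would like to replace the multivalued solution map by that of \eqref{visc}.
To justify this, one has to recover an optimal BV solution with loads that
converge \emph{strongly} in $H^1$. The closest result we know is that of
Knees, Meyer and Sievers \cite{KMS}. They obtain the recovery in finite
dimensions, under the assumption that at least one optimal state is regular
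in time and so has no jumps. This assumption already fails for a scalar
double-well energy (Example \ref{ex:control}). To our knowledge, the case of
states with jumps has remained open even in finite dimensions.

\subsubsection*{\bfseries The difficulty at jumps}
To keep a viscous solution near an unstable path one adds to the load a
feedback proportional to the tracking error. A jump takes a time of order
$\eps$. If an error of size $\eta$ changes on that time scale, the squared
$H^1$-norm of the feedback is of order $\eta^2/\eps$. The natural bound for
a viscous regularization is $\eta=O(\sqrt\eps)$, which falls just short.
Moreover, there may be infinitely many jumps, each with infinitely many
viscous and sliding arcs, and a viscous arc needs an infinite rescaled time
to leave a stable state.

We use the invariance behind \eqref{contact0} in the opposite direction. We
run the curve \eqref{incl} on a new clock, in which its viscosity is exactly
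$\eps$ wherever it moves fast. The fast parts then produce no consistency
error, and they enter the stability estimate only through their length. The
consistency error of the slow parts is compact in $L^2$, and this improves
the bound just enough. No decomposition of the jumps into arcs is needed.

\subsubsection*{\bfseries Main results and plan of the paper}
Section \ref{s:2} collects the assumptions and some preliminary facts. The
results are stated in Section \ref{s:3}. \textbf{Theorem \ref{th:length}}
shows that every BV solution has finite length in $Z$. In
\cite[\S3.4]{MRS16} finite length in $V$ was obtained for those solutions
that are limits of the minimizing movement scheme. \textbf{Theorem
\ref{th:reverse}} answers the question above affirmatively, with strong
convergence in $H^1$ and with no condition on the jumps. \textbf{Theorem
\ref{th:control}} deduces the convergence of the viscous optimal control
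problems. Section \ref{s:4} contains examples. The longer proofs are in
Sections \ref{s:5} and \ref{s:6}.

From \cite{MRS16} we take the solution concept, the contact potential, the
discrete length estimate and the compactness argument. Propositions
\ref{p:visc} and \ref{p:compact} are adaptations of that paper (see also
\cite{MZ14,KT}), and we prove them for completeness. The convexifying
feedback comes from \cite{KMS}, and the relative energy estimate goes back
to the uniqueness proof of Mielke and Theil \cite{MT04}. The new ingredients
are the clock \eqref{clock}, the argument of Step 3 in \S\ref{ss:reverse},
and the length estimate for arbitrary BV solutions. We do not treat
potentials $\Psi$ that take the value $+\infty$, and we do not derive
optimality conditions.

\section{Notation, assumptions and preliminary results}\label{s:2}

\subsection{The energy and the dissipation}
Let $Z\subset V$ be real separable Hilbert spaces, with dense and compact
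embedding and with norms $\|v\|\le\|v\|_Z$. The case $Z=V=\R^n$ is included.
We identify $V$ with its dual, so that $Z\subset V\subset Z^*$, and we write
$\la\cdot,\cdot\ra$ for both the scalar product of $V$ and the duality of
$Z^*$ and $Z$. The following assumptions hold throughout.
\begin{itemize}
\item[(D)] $\Psi:V\to[0,\infty)$ is continuous, convex and positively
$1$-homogeneous, and $\Psi(v)>0$ for $v\ne0$.
\item[(E.1)] $\cI\in\mathrm C^2(Z)$, and $\D^2\cI$ is Lipschitz on bounded
sets.
\item[(E.2)] $\cI(u)\ge c\|u\|_Z^2-c^{-1}$ for some $c>0$.
\item[(E.3)] For every $\rho>0$ there are $\alpha>0$ and $\Lambda\ge0$ such
that the G\r{a}rding inequality holds:
\[
 \D^2\cI(u)[v,v]\ge\alpha\|v\|_Z^2-\Lambda\|v\|^2
 \quad\text{if }\|u\|_Z\le\rho,\ v\in Z.
\]
\end{itemize}
The set $K^*:=\partial\Psi(0)$ is bounded, closed and convex in $V$, and
$\xi\in\partial\Psi(v)$ if and only if $\xi\in K^*$ and
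$\la\xi,v\ra=\Psi(v)$. By (D) and the compactness of the embedding, for
every $\eta>0$ there is $C_\eta$ with
\begin{equation}\label{ehrling}
 \|v\|\le\eta\|v\|_Z+C_\eta\Psi(v)\quad\text{for all }v\in Z.
\end{equation}
For $\xi\in Z^*$ we set
\[
 \fre(\xi):=\sup\big\{\la\xi,v\ra-\Psi(v):v\in Z,\ \|v\|\le1\big\}.
\]
This function is lower semicontinuous on $Z^*$. It equals the $V$-distance
from $\xi$ to $K^*$ if $\xi\in V$, and $+\infty$ otherwise. We use the
convention $\infty\cdot0=0$.

We fix $u_0\in Z$ with $\D\cI(u_0)\in V$. The space of loads is
$\cU:=H^1(0,T;V)$, with
$\|\ell\|_\cU^2:=\|\ell(0)\|^2+\int_0^T\|\dot\ell\|^2\dd t$. The loads for
which $u_0$ is stable form the closed convex set
\[
 \cU_0:=\{\ell\in\cU:\ell(0)-\D\cI(u_0)\in K^*\}.
\]
The letter $C$ denotes constants that depend only on $Z,V,\Psi,\cI,u_0,T$
and on an upper bound for $\|\ell\|_\cU$.

\subsection{Three elementary lemmas}

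\begin{lemma}[Contact inequality]\label{l:contact}
For $\xi\in Z^*$ and $v\in Z$ we have
\begin{equation}\label{contact}
 \la\xi,v\ra\le\Psi(v)+\fre(\xi)\|v\|.
\end{equation}
If $\xi\in\partial\Psi(v)+\lambda v$ with $\lambda\ge0$, then
$\fre(\xi)=\lambda\|v\|$ and equality holds in \eqref{contact}. Conversely,
if equality holds and $v\neq0$, then $\xi\in\partial\Psi(v)+\lambda v$ with
$\lambda=\fre(\xi)/\|v\|$.
\end{lemma}

\begin{proof}
The inequality is the definition of $\fre$. If
$\zeta:=\xi-\lambda v\in\partial\Psi(v)$, then $\lambda v$ is normal to
$K^*$ at $\zeta$. Hence $\zeta$ is the projection of $\xi$ on $K^*$, which
gives the second claim. If equality holds and $v\ne0$, then $\xi\in V$. Let
$\zeta$ be its projection on $K^*$. Then both $\la\zeta,v\ra\le\Psi(v)$ and
$\la\xi-\zeta,v\ra\le\fre(\xi)\|v\|$ are equalities, which is the last
claim.
\end{proof}

\begin{lemma}[Compactness]\label{l:compact}
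For every $\rho>0$ the set
\[
 \mathcal C_\rho:=\{u\in Z:\|u\|_Z\le\rho,\ \D\cI(u)\in V,\
 \|\D\cI(u)\|\le\rho\}
\]
is compact in $Z$.
\end{lemma}

\begin{proof}
The set is closed in $Z$ and relatively compact in $V$. By (E.3), any
$u,v\in\mathcal C_\rho$ satisfy
$\alpha\|u-v\|_Z^2\le2\rho\|u-v\|+\Lambda\|u-v\|^2$.
\end{proof}

\begin{lemma}[Relative energy]\label{l:relative}
Let $\alpha,\Lambda$ be the constants of {\rm(E.3)} on a ball of $Z$, let
$L$ be a Lipschitz constant of $\D^2\cI$ on that ball, and set
$\cJ:=\cI+\frac\Lambda2\|\cdot\|^2$. Let $u,\tilde u\in\AC([0,T];Z)$ take
values in the ball, and set
\[
 y:=u-\tilde u,\qquad B:=\cJ(u)-\cJ(\tilde u)-\la\D\cJ(\tilde u),y\ra .
\]
Then $B\ge\frac\alpha2\|y\|_Z^2$ and
\begin{equation}\label{relative}
 \dot B\le\la\D\cJ(u)-\D\cJ(\tilde u),\dot y\ra
 +\frac L\alpha\,\|\dot{\tilde u}\|_Z\,B\quad\text{a.e. in }(0,T).
\end{equation}
\end{lemma}

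\begin{proof}
The lower bound follows from (E.3). The chain rule gives
\[
 \dot B=\la\D\cJ(u)-\D\cJ(\tilde u),\dot y\ra
 +\la\D\cJ(u)-\D\cJ(\tilde u)-\D^2\cJ(\tilde u)y,\dot{\tilde u}\ra,
\]
and the last term is at most $\frac L2\|y\|_Z^2\|\dot{\tilde u}\|_Z$.
\end{proof}

\subsection{The viscous problem}
The next result is proved in \S\ref{ss:visc}.

\begin{proposition}\label{p:visc}
For every $\eps>0$ and $\ell\in\cU_0$, problem \eqref{visc} has a unique
solution $u\in H^1(0,T;Z)$. With $C$ independent of $\eps$, it satisfies
\begin{equation}\label{apriori}
 u(t)\in\mathcal C_C\quad\text{for all }t\in[0,T],\qquad
 \int_0^T\|\dot u\|_Z\dd t\le C .
\end{equation}
\end{proposition}

We denote this solution by $u_\eps[\ell]$. Its graph, that is, the curve
$t\mapsto(t,u_\eps[\ell](t))$, is denoted by $\Gamma_\eps[\ell]$.

\section{BV solutions and their reverse approximation}\label{s:3}

\subsection{Parameterized solutions}
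A curve $\sfu:[0,S]\to Z$ is \emph{$\Psi$-absolutely continuous} if there is
$m\in L^1(0,S)$ with $\Psi(\sfu(s_2)-\sfu(s_1))\le\int_{s_1}^{s_2}m\dd s$
for all $s_1<s_2$. The least such $m$ is denoted by $\Psi[\sfu']$. It equals
$\Psi(\sfu')$ a.e.\ on every interval where $\sfu$ is absolutely continuous
in $V$. If $\sfu$ is also bounded in $Z$, it is continuous in $V$ by
\eqref{ehrling}.

Given such a curve, a load $\ell$, and a nondecreasing absolutely continuous
$\sft:[0,S]\to[0,T]$, we write
\[
 \sfl:=\ell\circ\sft,\qquad \sfF:=\sfl-\D\cI(\sfu),\qquad
 \sfe:=\fre(\sfF),\qquad G:=\{s:\sfe(s)>0\}.
\]
By Lemma \ref{l:compact}, $\sfe$ is lower semicontinuous, so $G$ is
relatively open. The following is the notion of \cite[\S4.1]{MRS16}, except
that we do not insist on a nondegenerate parameterization.

\begin{definition}[BV solutions]\label{d:bv}
Let $\ell\in\cU_0$. A curve $\Gamma=(\sft,\sfu):[0,S]\to[0,T]\times Z$ is a
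\emph{BV solution for the load $\ell$} if the following conditions hold.
\begin{enumerate}
\item The function $\sft$ is nondecreasing, absolutely continuous and
surjective. The curve $\sfu$ is bounded in $Z$ and $\Psi$-absolutely
continuous, and $\sfu(0)=u_0$.
\item On $G$, the function $\sft$ is locally constant and $\sfu$ is locally
absolutely continuous in $V$.
\item With $\mathsf E:=\cI(\sfu)-\la\sfl,\sfu\ra$, for all $s_1<s_2$ we have
\begin{equation}\label{edb}
 \mathsf E(s_2)+\int_{s_1}^{s_2}\Psi[\sfu']\dd s
 +\int_{G\cap(s_1,s_2)}\sfe\,\|\sfu'\|\dd s
 =\mathsf E(s_1)-\int_{s_1}^{s_2}\la\sfl',\sfu\ra\dd s .
\end{equation}
\end{enumerate}
\end{definition}

The definition requires no differentiability outside $G$. In general BV
solutions may indeed have infinite length in $V$, see \cite[\S5]{MRS16}.
Our first result, proved in Section \ref{s:5}, excludes this under the
present assumptions.

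\begin{theorem}[Finite length]\label{th:length}
Every BV solution satisfies $\sfu\in\AC([0,S];Z)$ and
\[
 \sup_{[0,S]}\|\sfu\|_Z+\int_0^S\|\sfu'\|_Z\dd s\le C .
\]
\end{theorem}

\begin{corollary}[Differential characterization]\label{c:diff}
Let $\sft$ be nondecreasing and surjective, and let $\sfu(0)=u_0$. Then
$(\sft,\sfu)$ is a BV solution if and only if it is absolutely continuous in
$[0,T]\times Z$ and
\begin{equation}\label{star}
 \la\sfF,\sfu'\ra=\Psi(\sfu')+\sfe\,\|\sfu'\|,\qquad \sfe\,\sft'=0
 \qquad\text{a.e. in }(0,S).
\end{equation}
If a BV solution is reparameterized so that $\sft'+\|\sfu'\|_Z=1$ a.e., then
$S\le C$, and \eqref{incl} holds a.e.\ for a measurable
$\lambda:(0,S)\to[0,\infty)$ with $\int_0^S\lambda\|\sfu'\|^2\dd s<\infty$.
\end{corollary}

\begin{proof}
Along absolutely continuous curves we have
$\mathsf E'=-\la\sfF,\sfu'\ra-\la\sfl',\sfu\ra$. Together with Theorem
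\ref{th:length}, this gives the equivalence. The relations \eqref{star} are
$1$-homogeneous in $(\sft',\sfu')$, so they persist in the arclength
parameterization. Where $\sfu'\neq0$, we apply Lemma \ref{l:contact} with
$\lambda:=\sfe/\|\sfu'\|$. Where $\sfu'=0$, we have $\sft'=1$ and thus
$\sfe=0$, and we set $\lambda:=0$. Finally,
$\lambda\|\sfu'\|^2=\sfe\|\sfu'\|$ is integrable by \eqref{edb}.
\end{proof}

\subsection{Convergence and reverse approximation}
We compare continuous curves in $[0,T]\times Z$ by their Fr\'echet distance
\[
 \dF(\Gamma_1,\Gamma_2):=\inf_{\phi_1,\phi_2}\ \max_{[0,1]}
 \Big(|\sft_1\circ\phi_1-\sft_2\circ\phi_2|
 +\|\sfu_1\circ\phi_1-\sfu_2\circ\phi_2\|_Z\Big).
\]
Here $\phi_i$ ranges over the continuous nondecreasing maps from $[0,1]$
onto the parameter interval of $\Gamma_i$. Convergence in $\dF$ includes the
paths followed during jumps. It implies convergence in $Z$ at every time at
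which the limit does not jump, and convergence of the final states.

\begin{proposition}[Viscous limits are BV solutions]\label{p:compact}
Let $\eps_k\downarrow0$, and let $\ell_k\in\cU_0$ converge weakly to $\ell$
in $\cU$. Then there are a subsequence and a BV solution $\Gamma$ for the
load $\ell$ such that $\dF(\Gamma_{\eps_k}[\ell_k],\Gamma)\to0$.
\end{proposition}

Our main result is the converse, with strong convergence of the loads and
along the whole family $\eps\downarrow0$. Both statements are proved in
Section \ref{s:6}.

\begin{theorem}[Reverse approximation]\label{th:reverse}
Let $\Gamma=(\sft,\sfu)$ be any BV solution for a load $\ell\in\cU_0$.
\begin{enumerate}
\item There are loads $\ell_\eps\in\cU_0$ with $\ell_\eps(0)=\ell(0)$ such
that, as $\eps\downarrow0$,
\[
 \ell_\eps\to\ell\ \text{ strongly in }H^1(0,T;V),\qquad
 \dF(\Gamma_\eps[\ell_\eps],\Gamma)\to0 .
\]
If the final state is stable, that is, if $\sfe(S)=0$, they can be chosen so
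that for all small $\eps$
\begin{equation}\label{terminal}
 \fre\big(\ell_\eps(T)-\D\cI(u_\eps[\ell_\eps](T))\big)\le\eps .
\end{equation}
\item For every $\eps\le1/C$ there is also a load $\hat\ell_\eps\in\cU_0$
with
\[
 \max_{[0,T]}\|\hat\ell_\eps-\ell\|
 +\dF(\Gamma_\eps[\hat\ell_\eps],\Gamma)\le C\eps^{1/4}.
\]
\end{enumerate}
\end{theorem}

Thus the BV solutions are exactly the vanishing-viscosity limits with
converging loads. It makes no difference whether the loads are required to
converge weakly or strongly in $H^1$.

\subsection{Optimal control}
Let $\beta>0$, and let $j\ge0$ be a $\dF$-continuous functional on the
continuous curves $(\sft,\sfu)$ with $\sft$ nondecreasing and surjective. A
typical choice is $j(\Gamma)=j_1(\sfu(S))+\int_0^Sj_2(\sft,\sfu)\dd\sft$,
with continuous $j_1,j_2\ge0$. The cost is
\[
 J(\ell,\Gamma):=j(\Gamma)+\frac\beta2\|\ell\|_\cU^2 .
\]
We require the final state to be stable, so that the process cannot end in
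the middle of a jump. For the viscous problems we relax this condition by a
tolerance $\kappa_\eps$ with $\eps\le\kappa_\eps\to0$. The admissible sets
are
\begin{align*}
 \mathscr A_0&:=\{(\ell,\Gamma):\ell\in\cU_0,\
 \Gamma\text{ is a BV solution for }\ell,\ \sfe(S)=0\},\\
 \mathscr A_\eps&:=\big\{(\ell,\Gamma_\eps[\ell]):\ell\in\cU_0,\
 \fre\big(\ell(T)-\D\cI(u_\eps[\ell](T))\big)\le\kappa_\eps\big\}.
\end{align*}
They are nonempty, since they contain the constant pair $\ell=\D\cI(u_0)$,
$u=u_0$.

\begin{theorem}[Convergence of the optimal control problems]
\label{th:control}
The functional $J$ attains its minimum on $\mathscr A_0$, and
\[
 \lim_{\eps\downarrow0}\ \inf_{\mathscr A_\eps}J=\min_{\mathscr A_0}J .
\]
Let $\eps_k\downarrow0$, and let
$(\ell_k,\Gamma_k)\in\mathscr A_{\eps_k}$ satisfy
$J(\ell_k,\Gamma_k)-\inf_{\mathscr A_{\eps_k}}J\to0$. Then a subsequence
converges, strongly in $\cU$ and in $\dF$, to a minimizer of $J$ on
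$\mathscr A_0$. Every minimizer is the limit of such a sequence. The same
holds if the conditions on the final state are dropped from both problems.
\end{theorem}

\begin{proof}
By Theorem \ref{th:reverse}(1), every pair in $\mathscr A_0$ is a strong
limit of pairs in $\mathscr A_\eps$, and $J$ converges along them. Hence
$\limsup_{\eps\downarrow0}\inf_{\mathscr A_\eps}J\le\inf_{\mathscr A_0}J$.

It follows that the loads $\ell_k$ are bounded in $\cU$. By Proposition
\ref{p:compact}, along a subsequence $\ell_k\rightharpoonup\ell$ and
$\Gamma_k\to\Gamma$, where $\Gamma$ is a BV solution for $\ell$. The final
forces $\ell_k(T)-\D\cI(u_{\eps_k}[\ell_k](T))$ converge to $\sfF(S)$ in
$Z^*$. Since $\fre$ is lower semicontinuous, $(\ell,\Gamma)\in\mathscr A_0$.
Therefore
\[
 \inf_{\mathscr A_0}J\le J(\ell,\Gamma)\le\liminf_kJ(\ell_k,\Gamma_k)
 \le\limsup_kJ(\ell_k,\Gamma_k)\le\inf_{\mathscr A_0}J .
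\]
So $(\ell,\Gamma)$ is a minimizer and the values converge. As
$j(\Gamma_k)\to j(\Gamma)$, we get $\|\ell_k\|_\cU\to\|\ell\|_\cU$, and the
loads converge strongly. The claim about an arbitrary minimizer follows from
the first sentence of the proof. Without the final conditions the argument
is the same.
\end{proof}

\begin{remark}[Local minimizers]
Let $(\bar\ell,\bar\Gamma)\in\mathscr A_0$ minimize $J$ on
$\mathscr A_0\cap N$, where
$N:=\{\|\ell-\bar\ell\|_\cU\le r,\ \dF(\Gamma,\bar\Gamma)\le r\}$ and $r>0$.
Then almost minimizers of
$J+\|\ell-\bar\ell\|_\cU^2+\dF(\Gamma,\bar\Gamma)$ on
$\mathscr A_\eps\cap N$ converge to $(\bar\ell,\bar\Gamma)$. Indeed, the
upper limit of the infima is at most $J(\bar\ell,\bar\Gamma)$ by Theorem
\ref{th:reverse}. Along any family in $\mathscr A_\eps\cap N$ we have
$\liminf J\ge J(\bar\ell,\bar\Gamma)$ by Proposition \ref{p:compact}. The
two added terms must therefore tend to zero.
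\end{remark}

\section{Examples}\label{s:4}

\begin{example}[The parabolic model]
Let $\Omega\subset\R^d$ be bounded and open, with $d\le3$. Take
$Z=H^1_0(\Omega)$, $V=L^2(\Omega)$ and
\[
 \Psi(v)=\int_\Omega|v|\dd x,\qquad
 \cI(u)=\int_\Omega\Big(\frac12|\nabla u|^2+W(u)\Big)\dd x .
\]
Suppose that $W\in\mathrm C^3(\R)$, that $W$ and $W''$ are bounded from
below, and that $|W'''(r)|\le c_W(1+|r|^3)$. Then (E.1) follows from the
embedding $Z\subset L^6(\Omega)$, and the other assumptions are immediate.
Our results thus apply to \eqref{pde} with $W(r)=(1-r^2)^2/4$. They also
apply to every $\mathrm C^3$ energy on $\R^n$ that satisfies (E.2), since
(E.3) is automatic there.
\end{example}

\begin{example}[The load has to be perturbed]\label{ex:jump}
Let $Z=V=\R$, $T=1$, $\Psi(v)=|v|$, $\cI'(u)=u^3-3u$, $u_0=-1$ and
$\ell\equiv3$. Then $u_\eps[\ell]\equiv-1$ for every $\eps$. However,
\[
 \ell-1-\cI'(u)=(2-u)(u+1)^2>0\quad\text{for }-1<u<2 .
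\]
For every $t_*\in[0,1]$, the curve that jumps from $-1$ to $2$ at time $t_*$
is therefore a BV solution, with a stable final state.
\end{example}

\begin{example}[All optimal states may jump]\label{ex:control}
Keep the system of Example \ref{ex:jump}, and let
$j(\Gamma)=(\sfu(S)-2)^2$ and $\beta<2/9$. The jumping solution has cost
$9\beta/2<1$. Every minimizer thus satisfies $\sfu(S)>1$ and
$\|\ell\|_\cU^2\le9$.

Suppose that a minimizer has no jumps. In the arclength parameterization
$\sft$ is then strictly increasing, so $G=\emptyset$ and $\sfF=1$ a.e.\ on
$\{\sfu'>0\}$. Let $x\in(-1,1]$. At the first parameter where $\sfu=x$,
continuity gives $\sfF=1$, that is, $\sfl=1+\cI'(x)$. Hence $\ell$ takes all
values in $[-1,3)$, and $\|\ell\|_\cU^2\ge16$. This is a contradiction. So
every optimal state jumps, while Theorem \ref{th:control} still applies.
\end{example}

\begin{example}[Hard constraints on the load]
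Add the constraint $\ell\le3$ to both problems of Example \ref{ex:control}.
Then $\eps\dot u\le(2-\cI'(u))_+$, and comparison with the constant $-1$
gives $u_\eps[\ell]\le-1$. All viscous costs are at least $9$, whereas the
cost of the jumping solution is less than $1$. Theorem \ref{th:control}
therefore does not extend to arbitrary closed convex sets of loads.
\end{example}

\section{Finite length of BV solutions: proof of Theorem \ref{th:length}}
\label{s:5}

Let $(\sft,\sfu)$ be a BV solution, and set
\[
 m(s_1,s_2):=\int_{s_1}^{s_2}\big(\Psi[\sfu']+\|\sfl'\|\big)\dd s .
\]
We have $\int_0^S\|\sfl'\|\dd s=\int_0^T\|\dot\ell\|\dd t$, and
$\|\sfu\|_Z\le\mathsf E+C$ by (E.2). Hence \eqref{edb} and Gronwall's lemma
give $\sup\|\sfu\|_Z\le C$ and $m(0,S)\le C$, and show that
$\sfe\|\sfu'\|$ is integrable on $G$. Let $\alpha,\Lambda$ be the constants
of (E.3) on a ball that contains the curve.

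\subsubsection*{\bfseries Step 1: an estimate for increments}
Let $s_1<s_2$ with $\sfe(s_1)<\infty$, and put $y:=\sfu(s_2)-\sfu(s_1)$. The
balance \eqref{edb} can be written as
\begin{multline*}
 \cI(\sfu(s_2))-\cI(\sfu(s_1))-\la\sfl(s_1),y\ra
 +\int_{s_1}^{s_2}\Psi[\sfu']\dd s
 +\int_{G\cap(s_1,s_2)}\sfe\|\sfu'\|\dd s\\
 =\int_{s_1}^{s_2}\la\sfl',\sfu(s_2)-\sfu\ra\dd s .
\end{multline*}
By (E.3) and \eqref{contact}, the first three terms add up to at least
\[
 \frac\alpha2\|y\|_Z^2-\frac\Lambda2\|y\|^2-\Psi(y)-\sfe(s_1)\|y\|.
\]
The fourth term is at least $\Psi(y)$. Using \eqref{ehrling} we obtain
\begin{equation}\label{key}
 \frac\alpha4\|y\|_Z^2+\int_{G\cap(s_1,s_2)}\sfe\|\sfu'\|\dd s
 \le\sfe(s_1)\|y\|+C\Psi(y)^2
 +\int_{s_1}^{s_2}\la\sfl',\sfu(s_2)-\sfu\ra\dd s .
\end{equation}

\subsubsection*{\bfseries Step 2: increments from a stable state}
This step follows the argument for uniformly convex energies in \cite{MT04}.
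Let $s_1\notin G$, and let $M:=\sup_{[s_1,s_2]}\|\sfu-\sfu(s_1)\|_Z$. We
apply \eqref{key} on $[s_1,s]$ for all $s\le s_2$. With $m=m(s_1,s_2)$, this
gives $\frac\alpha4M^2\le Cm^2+2mM$, so $M\le Cm$. Returning to \eqref{key},
we find
\begin{equation}\label{stable}
 \|\sfu(s_2)-\sfu(s_1)\|_Z\le C\,m(s_1,s_2),\qquad
 \int_{G\cap(s_1,s_2)}\sfe\|\sfu'\|\dd s\le C\,m(s_1,s_2)^2 .
\end{equation}

\subsubsection*{\bfseries Step 3: viscous arcs}
Let $a<b$ be the endpoints of a connected component of $G$. Since
$\ell\in\cU_0$, we have $0\notin G$, and so $a\notin G$. The load $\sfl$ is
constant on $[a,b]$. We claim that
\begin{equation}\label{arc}
 \sfu\in\AC([a,b];Z),\qquad \int_a^b\|\sfu'\|_Z\dd s\le C\,m(a,b).
\end{equation}
We may assume that $\sfu$ is not constant on $(a,b)$. Let
$\vartheta:(r_-,r_+)\to V$ be its parameterization by $V$-arclength, where
the interval may be unbounded, and let
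$g:=\fre(\sfl(a)-\D\cI(\vartheta))$. Then $\|\vartheta'\|=1$ a.e., the
function $g$ is integrable on $(r_-,r_+)$, and
$\int\Psi(\vartheta')\dd r=m(a,b)$.

Set $y_h(r):=(\vartheta(r+h)-\vartheta(r))/h$ for $h>0$. Since
$\|y_h\|\le1$, we have $\Psi(y_h)^2\le C\Psi(y_h)$. Dividing \eqref{key} by
$h^2$ gives, for a.a.\ $r$,
\[
 \frac\alpha4\|y_h(r)\|_Z^2\le
 \frac1h\Big(g(r)-\frac1h\int_r^{r+h}g\Big)
 +\frac Ch\int_r^{r+h}\Psi(\vartheta').
\]
Let $r_-<r_1<r_2<r_+$, where $r_1$ is a Lebesgue point of $g$, and let $h$
be small. We integrate over $(r_1,r_2)$. By Fubini's theorem,
$\int_{r_1}^{r_2}\frac1h\int_r^{r+h}g\ge\int_{r_1+h}^{r_2}g$. Hence
\[
 \frac\alpha4\int_{r_1}^{r_2}\|y_h\|_Z^2\dd r
 \le\frac1h\int_{r_1}^{r_1+h}g\dd r+C\,m(a,b).
\]
Letting $h\downarrow0$ shows that $\vartheta\in H^1(r_1,r_2;Z)$. As
$\|\vartheta'\|_Z\ge\|\vartheta'\|=1$, we get
\begin{equation}\label{arc2}
 \int_{r_1}^{r_2}\|\vartheta'\|_Z\dd r
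 \le\int_{r_1}^{r_2}\|\vartheta'\|_Z^2\dd r
 \le C\big(g(r_1)+m(a,b)\big).
\end{equation}

There are Lebesgue points $r_1\downarrow r_-$ with $g(r_1)\to0$. If
$r_-=-\infty$, this follows from the integrability of $g$. If $r_-$ is
finite, the second inequality in \eqref{stable} with $s_1=a$ yields
\[
 \int_{r_-}^rg\le C\Big(\int_{r_-}^r\Psi(\vartheta')\Big)^2
 \le C(r-r_-)^2,
\]
and the same conclusion follows. We pass to the limit in \eqref{arc2} along
these points and let $r_2\uparrow r_+$. Thus $(r_-,r_+)$ is bounded, and
$\vartheta$ extends to an absolutely continuous curve in $Z$ on
$[r_-,r_+]$, of length at most $C\,m(a,b)$. Its endpoints are $\sfu(a)$ and
$\sfu(b)$, because $\sfu$ is continuous in $V$. This proves \eqref{arc}.

\subsubsection*{\bfseries Step 4: conclusion}
Summing \eqref{arc} over the components of $G$ gives
$\int_G\|\sfu'\|_Z\dd s\le C\,m(0,S)$. Let $s_1<s_2$. If $s_1\notin G$, we
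use \eqref{stable}. If $s_1\in G$, let $b$ be the right endpoint of its
component. We use \eqref{arc} on $[s_1,\min\{b,s_2\}]$ and, if $b<s_2$, we
use \eqref{stable} on $[b,s_2]$. In every case
\[
 \|\sfu(s_2)-\sfu(s_1)\|_Z\le C\,m(s_1,s_2)
 +\int_{G\cap(s_1,s_2)}\|\sfu'\|_Z\dd s ,
\]
and the theorem follows.\qed

\section{Proofs of the approximation results}\label{s:6}

\subsection{The viscous problem: proof of Proposition \ref{p:visc}}
\label{ss:visc}
By (E.3) and the compactness of the embedding, $\cI$ is sequentially weakly
lower semicontinuous on $Z$. Let $h=T/N$ and $\ell_k:=\ell(kh)$. For
$k=1,\dots,N$, let $u_k$ minimize
\[
 u\mapsto\cI(u)-\la\ell_k,u\ra+\Psi(u-u_{k-1})
 +\frac\eps{2h}\|u-u_{k-1}\|^2
\]
on $Z$. Put $v_k:=(u_k-u_{k-1})/h$, $v_0:=0$ and
$F_k:=\ell_k-\D\cI(u_k)$. Comparing $u_k$ with $u_{k-1}$ and using (E.2) and
the discrete Gronwall lemma, we get $\|u_k\|_Z\le C$ and
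$\sum_kh\Psi(v_k)\le C$.

The Euler equation is $F_k-\eps v_k\in\partial\Psi(v_k)$. It also holds for
$k=0$, because $\ell\in\cU_0$. Hence
\[
 \la F_k-\eps v_k,v_k\ra=\Psi(v_k)\ge\la F_{k-1}-\eps v_{k-1},v_k\ra .
\]
Together with (E.3), this gives
\begin{equation}\label{discrete}
 \eps\la v_k-v_{k-1},v_k\ra+\alpha h\|v_k\|_Z^2
 \le\big(\|\ell_k-\ell_{k-1}\|+\Lambda h\|v_k\|\big)\|v_k\| .
\end{equation}
We divide by $\|v_k\|$, and use $\|v_k\|\le\|v_k\|_Z$ and \eqref{ehrling}.
The result, which is trivial for $v_k=0$, is
\[
 \eps\big(\|v_k\|-\|v_{k-1}\|\big)+\frac\alpha2h\|v_k\|_Z
 \le\|\ell_k-\ell_{k-1}\|+Ch\Psi(v_k).
\]
Summation gives $\eps\max_k\|v_k\|+\sum_kh\|v_k\|_Z\le C$. In particular
$u_k\in\mathcal C_C$, by the Euler equation. Summing \eqref{discrete} now
yields $\sum_kh\|v_k\|_Z^2\le C/\eps$.

By Lemma \ref{l:compact} and the Arzel\`a--Ascoli theorem, a subsequence of
the piecewise affine interpolants converges to some $u$, uniformly in $Z$
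and weakly in $H^1(0,T;Z)$. The limit satisfies \eqref{apriori}. The
piecewise constant interpolants of $F_k$ converge to $F:=\ell-\D\cI(u)$
uniformly in $Z^*$ and weakly in $L^2(0,T;V)$. Thus $F-\eps\dot u\in K^*$
a.e. By lower semicontinuity,
\[
 \int_0^T\la F,\dot u\ra\dd t\ge
 \int_0^T\big(\Psi(\dot u)+\eps\|\dot u\|^2\big)\dd t .
\]
These two facts imply \eqref{visc}.

If $u$ and $\tilde u$ are two solutions, the monotonicity of $\partial\Psi$
gives, in the notation of Lemma \ref{l:relative},
\[
 \la\D\cJ(u)-\D\cJ(\tilde u),\dot y\ra
 \le\Lambda\la y,\dot y\ra-\eps\|\dot y\|^2
 \le\frac{\Lambda^2}{4\eps}\|y\|^2 .
\]
Then \eqref{relative} and Gronwall's lemma yield $y=0$.\qed

\subsection{The vanishing-viscosity limit: proof of Proposition
\ref{p:compact}}
The limit $\ell$ belongs to $\cU_0$. Since $V$ is compactly embedded in
$Z^*$, we have $\ell_k\to\ell$ uniformly in $Z^*$. We parameterize
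$\Gamma_{\eps_k}[\ell_k]$ by arclength in $[0,T]\times Z$. By
\eqref{apriori}, the resulting curves $(\sft_k,\sfu_k)$ can be extended by
constants to a common interval $[0,S]$. By Lemma \ref{l:compact}, a
subsequence converges to a Lipschitz curve $(\sft,\sfu)$, uniformly in
$[0,T]\times Z$ and with derivatives converging weakly in $L^2$. The forces
$\sfF_k$ converge to $\sfF$ uniformly in $Z^*$, so
$\liminf_k\sfe_k\ge\sfe$ pointwise.

Lemma \ref{l:contact} and \eqref{apriori} give
\[
 \la\sfF_k,\sfu_k'\ra=\Psi(\sfu_k')+\sfe_k\|\sfu_k'\|\quad\text{a.e.},
 \qquad\int_0^S\sfe_k\,\sft_k'\dd s\le C\eps_k .
\]
The bounded functions $g_n:=\min\{n,\inf_{k\ge n}\sfe_k\}$ increase to a
limit which is at least $\sfe$. For fixed $n$ we replace $\sfe_k$ by $g_n$
and use weak lower semicontinuity. Then we let $n\to\infty$. This gives
\[
 \int_0^S\la\sfF,\sfu'\ra\dd s\ge
 \int_0^S\big(\Psi(\sfu')+\sfe\|\sfu'\|\big)\dd s,
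 \qquad\int_0^S\sfe\,\sft'\dd s=0 .
\]
In view of \eqref{contact}, the relations \eqref{star} hold, and
$(\sft,\sfu)$ is a BV solution.\qed

\subsection{Reverse approximation: proof of Theorem \ref{th:reverse}}
\label{ss:reverse}
We take the arclength parameterization and the multiplier $\lambda$ of
Corollary \ref{c:diff}. If $\sfe(S)=0$, we extend the curve by a constant to
$[S,S+1]$, with $\lambda=0$ there, and call the new endpoint $S$ again. In
either case $S\le C$, the relations \eqref{incl} hold, and
\[
 \sft'+\|\sfu'\|_Z\le1\quad\text{a.e.},\qquad
 \int_0^S\lambda\|\sfu'\|^2\dd s<\infty .
\]
Let $\alpha,\Lambda,L$ and $\cJ$ be as in Lemma \ref{l:relative}, for the
ball of radius $1+\sup\|\sfu\|_Z$. The construction depends on $\eps$ and on
a second parameter $\delta$, with $0<\delta\le\min\{1,T/(2S)\}$.

\subsubsection*{\bfseries Step 1: the clock}
With the convention $\eps/0=\infty$, we define
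\begin{equation}\label{clock}
 \omega:=\min\Big\{\delta,\frac\eps\lambda\Big\},\qquad
 \theta:=1-\frac1T\int_0^S\omega\dd s,\qquad
 w:=\theta\,\sft'+\omega,\qquad \sfr(s):=\int_0^sw .
\end{equation}
Then $\frac12\le1-\delta S/T\le\theta\le1$, $0<w\le2$ a.e., and
$\sfr(S)=T$. Hence $\sfr:[0,S]\to[0,T]$ is a Lipschitz bijection with
absolutely continuous inverse. Moreover,
\begin{equation}\label{shift}
 |\sfr-\sft|\le\delta S,\qquad \lambda w=\min\{\lambda\delta,\eps\}.
\end{equation}
The second relation holds because $\lambda\sft'=0$. We set
\[
 \tilde u:=\sfu\circ\sfr^{-1},\qquad\tau:=\sft\circ\sfr^{-1},\qquad
 \mu:=(\lambda w)\circ\sfr^{-1}\in[0,\eps].
\]
Since $\partial\Psi$ is $0$-homogeneous, \eqref{incl} becomes
\begin{equation}\label{ref}
 \partial\Psi(\dot{\tilde u})+\mu\,\dot{\tilde u}+\D\cI(\tilde u)
 \ni\ell\circ\tau\quad\text{a.e. in }(0,T).
\end{equation}
The curve $\tilde u$ is absolutely continuous in $Z$, with length at most
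$S$. It also belongs to $\cU$, since
\[
 \int_0^T\|\dot{\tilde u}\|^2\dd t=\int_0^S\frac{\|\sfu'\|^2}w\dd s
 \le\int_0^S\Big(\frac1\delta+\frac\lambda\eps\Big)\|\sfu'\|^2\dd s<\infty .
\]

The map $\tau$ satisfies $0\le\dot\tau\le1/\theta$ and
$|\tau(t)-t|\le\delta S$. Therefore $\ell\circ\tau\in\cU$ and
\begin{equation}\label{loadshift}
 \max_{[0,T]}\|\ell\circ\tau-\ell\|\le(\delta S)^{1/2}\|\ell\|_\cU,\qquad
 \|\ell\circ\tau\|_\cU^2\le\theta^{-1}\|\ell\|_\cU^2 .
\end{equation}
Along any sequence $(\eps_k,\delta_k)$ with $\delta_k\to0$, these bounds
give $\ell\circ\tau\rightharpoonup\ell$ in $\cU$ and
$\limsup\|\ell\circ\tau\|_\cU\le\|\ell\|_\cU$. The convergence is thus
strong, and we have proved that
\begin{equation}\label{unif}
 \lim_{\delta\downarrow0}\ \sup_{\eps>0}\|\ell\circ\tau-\ell\|_\cU=0 .
\end{equation}

\subsubsection*{\bfseries Step 2: the feedback and a first estimate}
Let $f:=\ell\circ\tau+\Lambda\tilde u\in\cU$. The energy $\cJ$ satisfies
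(E.1)--(E.3), and $f(0)-\D\cJ(u_0)=\ell(0)-\D\cI(u_0)\in K^*$. Proposition
\ref{p:visc} gives $u\in H^1(0,T;Z)$ with
\begin{equation}\label{feedback}
 \partial\Psi(\dot u)+\eps\dot u+\D\cJ(u)\ni f,\qquad u(0)=u_0 .
\end{equation}
Put $y:=u-\tilde u$. Equation \eqref{feedback} says that
\begin{equation}\label{newload}
 u=u_\eps[\ell_{\eps,\delta}],\qquad\text{where }
 \ell_{\eps,\delta}:=\ell\circ\tau-\Lambda y\in\cU_0,\quad
 \ell_{\eps,\delta}(0)=\ell(0).
\end{equation}
It remains to estimate $y$.

By \eqref{ref}, $\tilde u$ solves \eqref{feedback} with $\mu$ in place of
$\eps$. The monotonicity of $\partial\Psi$ gives
\[
 \la\D\cJ(u)-\D\cJ(\tilde u),\dot y\ra+\eps\|\dot y\|^2
 \le-\eps\la q,\dot y\ra,\qquad
 q:=\Big(1-\frac\mu\eps\Big)\dot{\tilde u}.
\]
By \eqref{shift}, the consistency error $q$ vanishes wherever
$\lambda\delta\ge\eps$. Elsewhere $\omega=\delta$. Hence
\begin{equation}\label{q}
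 q\circ\sfr=\Big(1-\frac{\lambda\delta}\eps\Big)_+
 \frac{\sfu'}{\theta\sft'+\delta},\qquad
 \int_0^T\|q\|^2\dd t=\int_0^S\|q\circ\sfr\|^2w\dd s\le\frac S\delta .
\end{equation}
We introduce the weight
\[
 P(t):=\exp\Big(-\frac L\alpha\int_0^t\|\dot{\tilde u}\|_Z\Big)
 \in[e^{-LS/\alpha},1].
\]
Its lower bound depends only on the length of the curve, and not on its
speed. As long as $\|y\|_Z\le1$ on $[0,t]$, Lemma \ref{l:relative} yields
\begin{equation}\label{main}
 P(t)B(t)+\eps\int_0^tP\|\dot y\|^2\le-\eps\int_0^tP\la q,\dot y\ra .
\end{equation}
By Young's inequality and \eqref{q},
\begin{equation}\label{first}
 \alpha\|y(t)\|_Z^2+\eps\int_0^t\|\dot y\|^2
 \le e^{LS/\alpha}S\,\frac\eps\delta .
\end{equation}
If $\eps/\delta\le1/C$ for a suitable $C$, then $\|y\|_Z$ never reaches the
value $1$. In that case \eqref{main} and \eqref{first} hold on all of
$[0,T]$. Parameterizing the graph of $u$ by $\sfr$, we obtain from
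\eqref{shift}
\begin{equation}\label{frechet}
 \dF(\Gamma_\eps[\ell_{\eps,\delta}],\Gamma)
 \le\delta S+\max_{[0,T]}\|y\|_Z
 \le C\big(\delta+\sqrt{\eps/\delta}\,\big).
\end{equation}
The choice $\delta=\sqrt\eps$ in \eqref{loadshift}, \eqref{newload} and
\eqref{frechet} proves part (2) of the theorem.

\subsubsection*{\bfseries Step 3: strong convergence of the feedback}
Estimate \eqref{first} only bounds $\dot y$ in $L^2(0,T;V)$. We now show
that, for fixed $\delta$,
\begin{equation}\label{strong}
 \lim_{\eps\downarrow0}\int_0^T\|\dot y\|^2\dd t=0 .
\end{equation}
We return to the parameter $s$ and set $\mathsf y:=y\circ\sfr$. Inequality
\eqref{main} with $t=T$ gives
\begin{equation}\label{ws}
 e^{-LS/\alpha}\int_0^T\|\dot y\|^2\dd t
 \le-\int_0^S(P\circ\sfr)\,\la q\circ\sfr,\mathsf y'\ra\dd s .
\end{equation}
We examine the three factors on the right as $\eps\downarrow0$.

First, $P(\sfr(s))=\exp(-\frac L\alpha\int_0^s\|\sfu'\|_Z)$ does not depend
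on $\eps$.

Second, $\omega\to\delta\,\mathbf 1_{\{\lambda=0\}}$ pointwise, so $\theta$
converges to some $\theta_0\ge\frac12$. By \eqref{q}, we have
$\|q\circ\sfr\|\le1/\delta$. Dominated convergence gives
\[
 q\circ\sfr\to\mathbf 1_{\{\lambda=0\}}\frac{\sfu'}{\theta_0\sft'+\delta}
 \quad\text{strongly in }L^2(0,S;V).
\]

Third, \eqref{first} shows that $\mathsf y\to0$ uniformly and that
\[
 \int_0^S\|\mathsf y'\|^2\dd s
 =\int_0^T(w\circ\sfr^{-1})\|\dot y\|^2\dd t\le\frac C\delta .
\]
Hence $\mathsf y'\rightharpoonup0$ weakly in $L^2(0,S;V)$.

The right-hand side of \eqref{ws} therefore tends to zero, which proves
\eqref{strong}. Since $y(0)=0$, we have $\|y\|_\cU\to0$.

\subsubsection*{\bfseries Step 4: the final state}
Suppose that the final state is stable, so that the curve was extended by a
constant. On the added interval $w=\delta$. Hence $\tilde u$ and $f$ are
constant on $I:=(T-\delta,T)$, and $\dot u=\dot y$ there. Let
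\[
 F:=f-\D\cJ(u)=\ell_{\eps,\delta}-\D\cI(u)\in H^1(I;Z^*).
\]
We have $F-\eps\dot u\in\partial\Psi(\dot u)\subset K^*$ a.e. As in
\eqref{discrete}, for $h>0$ and a.a.\ $t$ this gives
\[
 \frac\eps2\big(\|\dot u(t)\|^2-\|\dot u(t-h)\|^2\big)
 \le\la F(t)-F(t-h),\dot u(t)\ra .
\]
We divide by $h$ and let $h\downarrow0$. In the sense of distributions on
$I$, we find
\[
 \frac\eps2\frac{\mathrm d}{\mathrm dt}\|\dot u\|^2
 \le\la\dot F,\dot u\ra=-\D^2\cJ(u)[\dot u,\dot u]\le0 .
\]
So $\|\dot u\|$ agrees a.e.\ on $I$ with a nonincreasing function. By Lemma
\ref{l:contact}, $\fre(F)=\eps\|\dot u\|$ a.e. The lower semicontinuity of
$\fre$ now gives
\[
 \fre(F(T))\le\eps\Big(\frac1\delta\int_I\|\dot y\|^2\dd t\Big)^{1/2}.
\]
By \eqref{strong}, the right-hand side is at most $\eps$ when $\eps$ is
small.

\subsubsection*{\bfseries Step 5: conclusion}
For all large $n$, take $\delta=1/n$. By Steps 2--4 there are numbers
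$\eps_n$, decreasing strictly to $0$, such that for $\eps\le\eps_n$
\[
 \|y\|_\cU+\max_{[0,T]}\|y\|_Z\le\frac1n ,
\]
and such that $\fre(F(T))\le\eps$ if the final state is stable. For
$\eps_{n+1}<\eps\le\eps_n$ we define $\ell_\eps:=\ell_{\eps,1/n}$. By
\eqref{unif} and \eqref{newload}, $\ell_\eps\to\ell$ strongly in $\cU$. By
\eqref{frechet}, $\dF(\Gamma_\eps[\ell_\eps],\Gamma)\to0$. Finally,
\eqref{terminal} holds by the choice of $\eps_n$. This proves part (1).\qed

\begin{thebibliography}{99}

\bibitem{ARS} V.~Agostiniani, R.~Rossi, G.~Savar\'e,
\emph{Singularly perturbed gradient flows and evolution of critical points
in infinite dimensions}, arXiv:2603.17458 (2026).

\bibitem{EM06} M.~Efendiev, A.~Mielke,
\emph{On the rate-independent limit of systems with dry friction and small
viscosity}, J. Convex Anal. \textbf{13} (2006), 151--167.

\bibitem{FS20} F.~Fleissner, G.~Savar\'e,
\emph{Reverse approximation of gradient flows as Minimizing Movements: a
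conjecture by De Giorgi}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5)
\textbf{20} (2020).

\bibitem{KMS} D.~Knees, C.~Meyer, M.~Sievers,
\emph{Optimal control of non-convex rate-independent systems via vanishing
viscosity -- the finite dimensional case}, Pure Appl. Funct. Anal.
\textbf{7} (2022).

\bibitem{KRZ} D.~Knees, R.~Rossi, C.~Zanini,
\emph{Balanced Viscosity solutions to a rate-independent system for damage},
arXiv:1704.08849 (2017).

\bibitem{KT} D.~Knees, S.~Thomas,
\emph{Optimal control of a rate-independent system constrained to
parametrized balanced viscosity solutions}, arXiv:1810.12572 (2018).

\bibitem{MiRi09} A.~Mielke, F.~Rindler,
\emph{Reverse approximation of energetic solutions to rate-independent
processes}, NoDEA Nonlinear Differential Equations Appl. \textbf{16} (2009),
17--40.

\bibitem{MR21} A.~Mielke, R.~Rossi,
\emph{Balanced-Viscosity solutions to infinite-dimensional multi-rate
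systems}, arXiv:2112.01794 (2021).

\bibitem{MRS09} A.~Mielke, R.~Rossi, G.~Savar\'e,
\emph{Modeling solutions with jumps for rate-independent systems on metric
spaces}, Discrete Contin. Dyn. Syst. \textbf{25} (2009), 585--615.

\bibitem{MRS12} A.~Mielke, R.~Rossi, G.~Savar\'e,
\emph{BV solutions and viscosity approximations of rate-independent
systems}, ESAIM Control Optim. Calc. Var. \textbf{18} (2012), 36--80.

\bibitem{MRS16} A.~Mielke, R.~Rossi, G.~Savar\'e,
\emph{Balanced Viscosity (BV) solutions to infinite-dimensional
rate-independent systems}, J. Eur. Math. Soc. \textbf{18} (2016),
2107--2165; arXiv:1309.6291.

\bibitem{MT04} A.~Mielke, F.~Theil,
\emph{On rate-independent hysteresis models}, NoDEA Nonlinear Differential
Equations Appl. \textbf{11} (2004), 151--189.

\bibitem{MZ14} A.~Mielke, S.~Zelik,
\emph{On the vanishing-viscosity limit in parabolic systems with
rate-independent dissipation terms}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5)
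\textbf{13} (2014), 67--135.

\bibitem{RSS} F.~Riva, G.~Scilla, F.~Solombrino,
\emph{The notions of Inertial Balanced Viscosity and Inertial Virtual
Viscosity solution for rate-independent systems}, arXiv:2109.01562 (2021).

\end{thebibliography}

\end{document}
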